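# A short proof of the Koch–Tataru–Zworski quasimode estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the semiclassical $L^p$ estimates of Koch, Tataru and Zworski, including the endpoints and indefinite metrics. The $L^{2n/(n-2)}$ bound and Sogge's $L^{2(n+1)/(n-1)}$ bound come from a single inequality. Its proof uses no propagator, transport equation, pseudodifferential calculus, Strichartz estimate or interpolation theorem.

## 1. Introduction

Let $P=-h^2\Delta_g+V$ on $\mathbb R^n$, with $0<h\le 1/2$. Here $V$ is smooth and real, and $g=(g^{ij}(x))$ is smooth, real, symmetric and nondegenerate, of any signature. We consider functions $u=u(h)$ supported in a fixed compact set $X$ and satisfying

$$
\|u\|_2=1,\qquad \|Pu\|_2=O(h),\qquad u=\chi(hD)u+O_{H^k}(h^k)\ \text{ for all }k, \tag{1}
$$

for a fixed $\chi\in C_c^\infty(\mathbb R^n)$. The main theorem of [KTZ] is the following.

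**Theorem 1** ([KTZ, Theorem 1]). *Assume (1).*

(a) *If $n>2$, then $\|u\|_{2n/(n-2)}=O(h^{-1/2})$.*

(b) *If $n=2$, then $\|u\|_\infty=O\big((\log(1/h)/h)^{1/2}\big)$.*

(c) *If $n\ge1$ and $V\neq0$ on $X$, then $\|u\|_q=O(h^{-1/q})$ for $q=2(n+1)/(n-1)$.*

Part (c) generalizes Sogge's spectral cluster bound [So], and (a) generalizes a bound for Hermite functions; see [KoT]. The logarithm in (b) is needed in general [KTZ, §6]. Smith and Zworski [SZ] removed it for positive definite $g$.

### Previous proofs

The proof in [KTZ] constructs the propagator to all orders in $h$ and derives a dispersive estimate by two applications of stationary phase. Part (a) then follows from the endpoint Strichartz theorem of Keel and Tao [KeT]. Part (c) needs a second argument: localize in phase space, invert the elliptic part, factor the symbol, treat $x_1$ as time, and apply another Strichartz estimate. The later treatments [Z, Ch. 10] and [N] also go through Strichartz estimates.

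The simplest complete proof I know is this one, with [KeT] replaced by Hadama's recent proof [H] of the same endpoint theorem.

### What is new

The estimates of Theorem 1 are not new, but the proof is, to my knowledge. We use the unitary semiclassical Fourier transform and the left quantization:

$$
\hat v(\xi)=(2\pi h)^{-n/2}\!\int e^{-ix\cdot\xi/h}v(x)\,dx,\qquad
p(x,hD)v=(2\pi h)^{-n/2}\!\int e^{ix\cdot\xi/h}p(x,\xi)\hat v(\xi)\,d\xi .
$$

**Theorem A.** *Let $p\in C_c^\infty(\mathbb R^{2n})$ be real, let $X,Y\subset\mathbb R^n$ be compact, and let $2\le r\le n+1$ be an integer. Suppose that the bordered Hessian*

$$
B=\begin{pmatrix}0&(\partial_\xi p)^T\\ \partial_\xi p&\partial_\xi^2p\end{pmatrix}
$$

*has rank at least $r$ at every zero of $p$ in $X\times Y$. Then for $0<h\le1$ and $v\in L^2$ with $\operatorname{supp}\hat v\subset Y$,*

$$
\|v\|_{L^q(X)}\le C\,h^{\frac12-\frac nr}\big(\|v\|_2+h^{-1}\|p(x,hD)v\|_2\big),\qquad q=\frac{2r}{r-2},
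$$

*with an extra factor $\log^{1/2}(2/h)$ if $r=2$. The constant is uniform over compact families in $C_c^\infty$ of such symbols.*

Parts (a) and (b) of Theorem 1 are the case $r=n$. Part (c) for $n\geq2$ is the case $r=n+1$, and for $n=1$ it is an elementary ODE estimate. The proof of Theorem A has three steps.

1. **An identity replaces the propagator.** Errors of size $h$ are allowed, so a plain cutoff serves as the amplitude. Only the eikonal equation is solved.
2. **One kernel bound covers all cases.** We integrate in time and frequency together. Elliptic points, principal-type points and turning points then need no separate treatment.
3. **The endpoint is summed directly.** With a time cutoff of mean zero, Plancherel's theorem bounds the short-time part, and the long-time part is a perfect square.

The oscillatory ansatz is that of Lax and Hörmander (see [Hö]), and the dyadic $TT^*$ argument is Tomas's [T]. Cancellation between scales also underlies Stein's complex-interpolation proof of the endpoint restriction theorem [St]. Bak and Seeger [BS] reach such endpoints from dyadic bounds by repeated real interpolation.

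Splitting time at a scale that depends on a pair of level sets is the near–far decomposition of Hadama and Toyoshima [HT]. In [H] it is used with an off-diagonal correction of the scale and a bootstrap. The mean-zero cutoff makes both unnecessary here.

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 is a supplement that also proves the second theorem of [KTZ].

## 2. Proof of Theorem A

Let $\Phi$ (real) and $A$ range over bounded subsets of $C^\infty$, with $A$ supported in a fixed compact set, and let $\lambda\ge0$. If $|\nabla\Phi|\ge c>0$ on $\operatorname{supp}A$, integration by parts gives

$$
\int e^{i\lambda\Phi}A=O\big((1+\lambda)^{-N}\big)\quad\text{for every }N. \tag{2}
$$

We need one classical consequence.

**Lemma 1.** *Suppose that at each point of $\operatorname{supp}A$, either $|\nabla\Phi|\ge c$ or $\Phi''$ has $r$ eigenvalues of modulus at least $c$. Then $\int e^{i\lambda\Phi}A=O((1+\lambda)^{-r/2})$.*

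*Proof.* By a partition of unity and (2), we may assume that $A$ is supported in a small ball at whose centre the second alternative holds. We integrate in the directions of the $r$ eigenvectors and freeze the other variables. So we may assume that the dimension is $r$ and that $|\nabla\Phi(z+w)-\nabla\Phi(z)|\ge c|w|/2$ in the ball. Applying (2) in $z$ to the phase $(\Phi(z+w)-\Phi(z))/|w|$ gives

$$
\Big|\int e^{i\lambda\Phi}A\Big|^2=\iint e^{i\lambda(\Phi(z+w)-\Phi(z))}A(z+w)\overline{A(z)}\,dz\,dw
\lesssim\int_{\mathbb R^r}\frac{dw}{(1+\lambda|w|)^{r+1}}\lesssim\lambda^{-r}.
$$

For $\lambda\le1$ the claim is trivial. ∎

### Step 1. An identity

The condition "$p\ne0$ or $\operatorname{rank}B\ge r$" is open. Hence it holds on $X'\times Y'$ for some compact neighbourhoods $X'$ of $X$ and $Y'$ of $Y$.

The method of characteristics gives, for $|t|\le t_0$, a smooth real solution of

$$
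\partial_t\phi=p(\partial_\xi\phi,\xi),\qquad \phi(0,x,\xi)=x\cdot\xi ,
$$

in which $x$ is a parameter. A small $\delta\le\min(1,t_0/6)$ will be fixed in Step 2, depending only on $p,X',Y'$.

An *amplitude* is a function $a(t,x,\xi)$ on $t\geq0$, supported in $[0,\delta]\times X'\times Y'$ and bounded in $C^\infty$ uniformly in $h$. Put

$$
W_a(t)v(x)=(2\pi h)^{-n/2}\int e^{i\phi(t,x,\xi)/h}a(t,x,\xi)\hat v(\xi)\,d\xi,\qquad T_a=\int_0^\delta W_a(t)\,dt .
$$

Fix an $h$-independent amplitude $a$ equal to $1$ on $\{0\}\times X\times Y$. We claim that there is an amplitude $b$ such that

$$
v=-T_bv-\frac ih\,T_a\,p(x,hD)v\quad\text{on }X,\qquad\text{whenever }\operatorname{supp}\hat v\subset Y. \tag{3}
$$

Write $p(x,\xi)=\int e^{ix\cdot\zeta}\tilde p(\zeta,\xi)\,d\zeta$. Multiplication by $e^{ix\cdot\zeta}$ shifts frequencies by $h\zeta$. Therefore $W_a(t)\,p(x,hD)=W_c(t)$, where

$$
c=\int\tilde p(\zeta,\xi)\,a(t,x,\xi+h\zeta)\exp\Big(i\zeta\cdot\int_0^1\partial_\xi\phi(t,x,\xi+\mu h\zeta)\,d\mu\Big)\,d\zeta .
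$$

On the support of the integrand, $\xi$ and $\xi+h\zeta$ stay in a fixed ball. Since $\tilde p$ is a Schwartz function, $c$ is smooth in $(t,x,\xi,h)$ up to $h=0$. At $h=0$ it equals $p(\partial_\xi\phi,\xi)\,a=a\,\partial_t\phi$. So $c=a\,\partial_t\phi+hc_1$ with $c_1$ smooth, and

$$
\partial_tW_a(t)v=W_b(t)v+\frac ih\,W_a(t)\,p(x,hD)v,\qquad b=\partial_ta-ic_1 .
$$

As $\operatorname{supp}\hat v\subset Y$, we may multiply $b$ by a cutoff in $\xi$ that equals $1$ on $Y$ and is supported in $Y'$. Then $b$ is an amplitude, and integrating over $0\le t\le\delta$ gives (3).

By (3), it remains to prove that for every amplitude $a$,

$$
\|T_a\|_{L^2\to L^q}\lesssim h^{1/2-n/r}\qquad(\text{times }\log^{1/2}(2/h)\text{ if }r=2). \tag{4}
$$

From now on we drop the subscript $a$, and we set $W(t)=0$ for $t\notin[0,\delta]$.

### Step 2. A kernel bound

For $t,s\in[0,\delta]$, the operator $W(t)W(s)^*$ has kernel

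$$
K(t,s,x,y)=(2\pi h)^{-n}\int e^{i(\phi(t,x,\xi)-\phi(s,y,\xi))/h}\,a(t,x,\xi)\overline{a(s,y,\xi)}\,d\xi .
$$

At $t=0$ we have $\partial_t\phi=p(x,\xi)$ and $\partial_x\phi=\xi$. The fundamental theorem of calculus therefore gives

$$
\phi(t,x,\xi)-\phi(s,y,\xi)=(t-s)\big(p(x,\xi)+R_1\big)+(x-y)\cdot(\xi+R_2), \tag{5}
$$

where $R_1,R_2$ are smooth and vanish at $t=s=0$.

First take $t=s$. For small $\delta$, (2) gives $|K(t,t,x,y)|\lesssim h^{-n}(1+|x-y|/h)^{-n-1}$. By Young's inequality,

$$
\|W(t)\|_{L^2\to L^2}\lesssim1 . \tag{6}
$$

Next fix a real even function $\psi\in C_c^\infty((-2,2))$ with

$$
\psi=1\ \text{ on }[-1,1],\qquad \int\psi=0 .
$$

Then $\beta(t)=\psi(t/2)-\psi(t)$ is supported in $1\le|t|\le4$. We claim that for all $\tau>0$,

$$
K_\tau(x,y):=\iint\beta\Big(\frac{t-s}\tau\Big)K(t,s,x,y)\,dt\,ds=O\big(\tau h^{-n}(1+\tau/h)^{-r/2}\big). \tag{7}
$$

The kernel $K_\tau$ vanishes unless $\tau\le\delta$ and $x,y\in X'$. By symmetry it suffices to treat the part $t>s$. Fix $s\in[0,\delta]$ and substitute $t=s+\tau\theta$, so that $1\le\theta\le4$. Put

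$$
\ell=\tau+|x-y|,\qquad \kappa=\tau/\ell,\qquad w=(x-y)/\ell .
$$

The integral in $(\theta,\xi)$ becomes $\tau h^{-n}\iint e^{i(\ell/h)\Phi}A\,d\theta\,d\xi$, with $A$ bounded in $C^\infty$ and supported in $[1,4]\times Y'$. By (5),

$$
\Phi=\Phi_0+O(\delta),\qquad \Phi_0(\theta,\xi)=\kappa\,\theta\,p(x,\xi)+w\cdot\xi ,
$$

and every $(\theta,\xi)$-derivative of the error is also $O(\delta)$.

Consider $\Phi_0$ for all parameters in the compact set $\{x\in X',\ \kappa\ge0,\ \kappa+|w|=1\}$. At a critical point in $[1,4]\times Y'$ we have $\kappa p=0$ and $\kappa\theta\,\partial_\xi p+w=0$. This forces $\kappa\neq0$ and $p=0$. The Hessian there is

$$
\Phi_0''=\kappa\,JBJ,\qquad J=\operatorname{diag}(\theta^{-1/2},\theta^{1/2},\dots,\theta^{1/2}),
$$

which has rank at least $r$. By compactness, $\Phi_0$ satisfies the hypothesis of Lemma 1 on $[1,4]\times Y'$ with a uniform constant. So does $\Phi$, once $\delta$ is fixed small enough. Since $\ell\ge\tau$, Lemma 1 and integration in $s$ give (7).

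### Step 3. Summation

By duality, it suffices to bound $\|T^*f\|_2$ in terms of $\|f\|_{q'}$ for simple functions $f$. Here $q'=2r/(r+2)$.

Let $r=2$. The kernel of $TT^*$ is $\sum_{l\le0}K_{2^l}$, which is $O(h^{1-n}\log(2/h))$ by (7). This proves (4).

Let $r>2$, and put $M=h^{r/2-n}$. Since $1-\psi(t)=\sum_{l\ge0}\beta(2^{-l}t)$, summing (7) gives

$$
\Big|\iint(1-\psi)\Big(\frac{t-s}\tau\Big)K(t,s,x,y)\,dt\,ds\Big|\lesssim M\tau^{1-r/2}. \tag{8}
$$

For $j\in\mathbb Z$, let $f_j$ be the restriction of $f$ to the set where $2^j\le|f|^{-2/(r+2)}<2^{j+1}$. On that set, both $4^j|f|^2$ and $2^{j(1-r/2)}|f|$ are comparable to $|f|^{q'}$. So with $m=\int|f|^{q'}$,

$$
\sum_j4^j\|f_j\|_2^2\lesssim m,\qquad \sum_j2^{j(1-r/2)}\|f_j\|_1\lesssim m. \tag{9}
$$

Put $F_j(t)=W(t)^*f_j$. Then

$$
\|T^*f\|_2^2=\sum_{j,k}\iint\langle F_j(s),F_k(t)\rangle\,dt\,ds .
$$

In the $(j,k)$ term, insert $1=\psi+(1-\psi)$, evaluated at $(t-s)/2^{j+k}$. This splits the sum into a near part and a far part.

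*The far part.* By (8) with $\tau=2^{j+k}$, and by (9), its modulus is

$$
\lesssim M\Big(\sum_j2^{j(1-r/2)}\|f_j\|_1\Big)^2\lesssim Mm^2 .
$$

*The near part.* Let $\Psi$ and $G_j$ be the ordinary Fourier transforms in $t$ of $\psi$ and $2^jF_j$. By Plancherel's theorem, the near part equals

$$
\frac1{2\pi}\int\sum_{j,k}\Psi(2^{j+k}\omega)\,\langle G_j(\omega),G_k(\omega)\rangle\,d\omega .
$$

Because $\int\psi=0$, we have $|\Psi(\omega)|\lesssim\min(|\omega|,|\omega|^{-1})$. Hence $\sum_{l\in\mathbb Z}|\Psi(2^l\omega)|\lesssim1$ uniformly in $\omega$. Now use $2|\langle G_j,G_k\rangle|\le\|G_j\|_2^2+\|G_k\|_2^2$, followed by Plancherel's theorem, (6) and (9). The modulus of the near part is

$$
\lesssim\sum_j\int\|G_j(\omega)\|_2^2\,d\omega\lesssim\sum_j4^j\|f_j\|_2^2\lesssim m .
$$

Thus $\|T^*f\|_2^2\lesssim m+Mm^2$ for every simple $f$. By homogeneity we may normalize $f$ so that $m=1/M$. Then

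$$
\|T^*f\|_2^2\lesssim m=M^{2/r}\|f\|_{q'}^2=h^{1-2n/r}\|f\|_{q'}^2 ,
$$

which is (4).

If $p$ ranges over a compact family, then $t_0$ and the bounds on $\phi$ are uniform, and $p$ is one more parameter in the compactness arguments. This proves Theorem A. ∎

## 3. Proof of Theorem 1

Let $v=\chi(hD)u$ and $Y=\operatorname{supp}\chi$. By (1), $u-v$ is $O(h)$ in every $H^k$, and hence in every $L^q$ with $q\ge2$.

Let $p_0=\sum g^{ij}\xi_i\xi_j+V$ and $p=\rho(x)\rho(\xi)p_0$, where $\rho\in C_c^\infty$ is real and equals $1$ near $X\cup Y$. The difference $P-p_0(x,hD)$ is $h$ times a first-order operator in $hD$. So in $L^2$,

$$
p(x,hD)v=\rho Pv+O(h)=\rho Pu+O(h)=O(h).
$$

Since $u$ vanishes outside $X$, Theorem A gives $\|u\|_{2r/(r-2)}=O(h^{1/2-n/r})$ whenever its rank condition holds, with the logarithmic factor if $r=2$.

On $X\times Y$ the block $\partial_\xi^2p=2g$ is invertible, so we may take $r=n$. This gives (a) and (b).

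At a zero of $p$ in $X\times Y$,

$$
\det B=-2\det(2g)\sum g^{ij}\xi_i\xi_j=2V\det(2g).
$$

So if $V\ne0$ on $X$, we may take $r=n+1$. Then $q=\frac{2(n+1)}{n-1}$ and $\frac12-\frac n{n+1}=-\frac1q$. This gives (c) for $n\ge2$.

For $n=1$, let $\mu$ be a smooth square root of $V/g^{11}$ near $X$ with $\operatorname{Re}\mu\ge0$. By (1), $\|hu'\|_2=O(1)$ and $h^2u''=\mu^2u+O_{L^2}(h)$. The compactly supported functions $w_\pm=hu'\pm\mu u$ therefore satisfy $hw_\pm'=\pm\mu w_\pm+O_{L^2}(h)$. Hence

$$
\pm\big(|w_\pm|^2\big)'=2h^{-1}(\operatorname{Re}\mu)|w_\pm|^2+O_{L^1}(1).
$$

Integrate over $(x,\infty)$ for $w_+$ and over $(-\infty,x)$ for $w_-$. This gives $\|w_\pm\|_\infty=O(1)$, so $u=(w_+-w_-)/2\mu$ is uniformly bounded. Theorem 1 is proved. ∎

**Remark.** If $\partial_\xi p\neq0$, the rank of $B$ is $2$ plus the number of nonzero principal curvatures of $\{\xi:p(x,\xi)=0\}$. So the hypotheses on general symbols in [KTZ, §5] and [KTZ, §6] are also the cases $r=n+1$ and $r=n$ of Theorem A.

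## 4. Supplement: the turning point estimates

**Theorem 2** ([KTZ, Theorem 2]). *Assume (1), that $g$ is positive definite, and that $dV\ne0$ on $X$. Let $2\le q\le\infty$ with $\gamma:=\frac12-\frac1q\le\frac1n$. Then*

$$
\|u\|_q\lesssim
\begin{cases}
h^{-(n-1)\gamma/2},&\gamma<\frac1{n+3},\\[2pt]
h^{-(n-1)\gamma/2}\log^{1/q}(1/h),&\gamma=\frac1{n+3},\\[2pt]
h^{1/6-2n\gamma/3},&\gamma>\frac1{n+3}.
\end{cases}
$$

As in [KoT] and [KTZ], we combine a bound on the mass near $\{V=0\}$ with a rescaling. For the mass bound, an energy estimate in frequency replaces the scale-dependent commutator argument of [KTZ].

Write $\|w\|_{H^2_h}=\|(1-h^2\Delta)w\|_2$. Fix a smooth cutoff $0\le\eta\le1$ that equals $1$ on the unit ball and is supported in the ball of radius $2$. We use the Sobolev and Bernstein inequalities and the standard $H^2$ elliptic estimate. We also use

$$
\|[Q,\eta(hD/R)]w\|_2\le C_R\,h\|w\|_{H^2_h} \tag{10}
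$$

for second-order operators $Q$ in $hD$ with Lipschitz coefficients. This follows from Young's inequality, since for Lipschitz $c$ the kernel of $[c,\eta(hD/R)]$ is $O_R\big(h^{1-n}(1+|x-y|/h)^{-n-1}\big)$.

Since $\|hDu\|_2\lesssim1$, we may localize in $x$, take $V$ as a coordinate, and discard terms $h\,c(x)\cdot hD$. So we may assume that

$$
P=\sum hD_i\,g^{ij}\,hD_j+x_1,\qquad \|u\|_{H^2_h}+h^{-1}\|Pu\|_2\lesssim1 .
$$

Here $u$ is supported in a fixed compact set, and $g$ is positive definite and constant outside a compact set.

**Lemma 2.** *For $\epsilon\ge h^{2/3}$ we have $m(\epsilon):=\|u\|_{L^2(|x_1|\le\epsilon)}\lesssim\epsilon^{1/4}$.*

*Proof.* Let $v=\eta(hD/\kappa)u$ and $E(s)=\int|\hat v(s,\xi')|^2d\xi'$. We first show that $\sup E\lesssim1$ for a small fixed $\kappa$. The supremum is finite because $\hat v\in C_c^\infty$.

Let $\Pi$ be the projection onto frequencies $\xi_1<s$, and put $v_j=hD_jv$. Since $\widehat{x_1v}=ih\,\partial_{\xi_1}\hat v$ and $g$ is real and symmetric,

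$$
\operatorname{Im}\langle Pv,\Pi v\rangle=\frac h2E(s)+\operatorname{Im}\sum\langle g^{ij}(1-\Pi)v_j,\Pi v_i\rangle .
$$

The left side is $O_\kappa(h)$ by (10). Write $g$ as a constant plus $\int e^{ix\cdot\zeta}\tilde g(\zeta)\,d\zeta$, with $\tilde g$ Schwartz. The constant contributes nothing to the last sum. For $e^{ix\cdot\zeta}$, only $\xi_1$ in an interval of length at most $h|\zeta|$ contributes, so

$$
|\langle e^{ix\cdot\zeta}(1-\Pi)v_j,\Pi v_i\rangle|\le h|\zeta|\cdot4\kappa^2\sup E .
$$

Thus $\sup E\le C_\kappa+C\kappa^2\sup E$. Fixing $\kappa$ small gives $\sup E\lesssim1$.

Now let $\bar u$ be a standard mollification of $u$ at radius $\ell=\nu h\epsilon^{-1/2}$, where $0<\nu\le1$. Note that $\ell\le\epsilon$. Using the bound on $E$ where $|\xi|\le\kappa$, and $\|u\|_2\lesssim1$ elsewhere, we get

$$
\|\bar u\|_2^2\lesssim\int(1+\ell|\xi|/h)^{-2}|\hat u|^2\,d\xi\lesssim h/\ell=\epsilon^{1/2}/\nu .
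$$

Pair $Pu$ with $\eta(x_1/2\epsilon)^2u$ and integrate by parts. Since $h^2/\epsilon^2\le\epsilon$, this gives

$$
\|h\nabla u\|^2_{L^2(|x_1|\le2\epsilon)}\lesssim\epsilon\,m(4\epsilon)^2+h\,m(4\epsilon)\le\epsilon\big(m(4\epsilon)+h/\epsilon\big)^2 .
$$

As $h/\epsilon\le\epsilon^{1/4}$, it follows that

$$
m(\epsilon)\le\|\bar u\|_2+\ell\,\|\nabla u\|_{L^2(|x_1|\le2\epsilon)}\le C_\nu\,\epsilon^{1/4}+C\nu\,m(4\epsilon).
$$

Divide by $\epsilon^{1/4}$ and take the supremum over $\epsilon\ge h^{2/3}$, which is finite. For small $\nu$ the last term is absorbed. ∎

*Proof of Theorem 2.* Cover the support of $u$ by $O(\log(1/h))$ slabs $S_\epsilon$, with $\epsilon=2^kh^{2/3}\lesssim1$. Here $S_\epsilon=\{|x_1|\le4\epsilon\}$ for $k=0$, and $S_\epsilon=\{2\epsilon\le|x_1|\le4\epsilon\}$ for $k\ge1$.

Tile $S_\epsilon$ by cubes $x^0+\epsilon I$, where $I=[-1,1]^n$, and put $w(y)=u(x^0+\epsilon y)$. In the variable $y$, the operator $\epsilon^{-1}P$ becomes

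$$
Q=\sum\hbar D_i\,g^{ij}(x^0+\epsilon y)\,\hbar D_j+U,\qquad U=\frac{x_1^0}\epsilon+y_1,\qquad \hbar=h\epsilon^{-3/2}\le1 .
$$

Let $\sigma=\max\{(n-1)\gamma/2,\ n\gamma-1/2\}$. We claim that

$$
\|w\|_{L^q(I)}\lesssim\hbar^{-\sigma}N,\qquad N:=\|w\|_{L^2(2I)}+\hbar^{-1}\|Qw\|_{L^2(2I)}. \tag{11}
$$

For $k=0$ we have $\hbar=1$, and (11) follows from the elliptic estimate and Sobolev's inequality.

For $k\ge1$ we have $x_1^0=\pm3\epsilon$, so $|U|\ge1$ on $2I$. Cut off $U$ outside $2I$. Let $w_0$ be $w$ times a cutoff that equals $1$ on $I$ and is supported in $\frac32I$. The elliptic estimate gives $\|w_0\|_{H^2_\hbar}+\hbar^{-1}\|Qw_0\|_2\lesssim N$.

Split $w_0=v+z$ with $v=\eta(\hbar D/R)w_0$. By (10), $\|Qv\|_2+\|Qz\|_2\le C_R\hbar N$. Moreover,

$$
R^2\|z\|_2\le\|z\|_{H^2_\hbar}\le C\|Qz\|_2+C\|z\|_2 .
$$

For a large fixed $R$ this gives $\|z\|_{H^2_\hbar}\lesssim\hbar N$. By Sobolev's inequality, $\|z\|_q\lesssim\hbar^{1-n\gamma}N\le N$ for every $q$ in our range.

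Now apply Theorem A to $v$ on $2I$ with $r=n+1$, as in Section 3. (If $n=1$, apply the ODE argument to $w_0$ instead.) The symbols lie in a compact family, and $v=-z$ outside $2I$. Hence $\|v\|_q\lesssim\hbar^{-\sigma}N$ when $\gamma=1/(n+1)$. Hölder's inequality extends this to smaller $\gamma$, and Bernstein's inequality extends it to larger $\gamma$. This proves (11).

The doubled cubes have bounded overlap and lie in $\{|x_1|\le5\epsilon\}$. Scale back and sum over the cubes, using $q\ge2$ and Lemma 2:

$$
\|u\|_{L^q(S_\epsilon)}\lesssim\epsilon^{-n\gamma}\hbar^{-\sigma}\big(m(5\epsilon)+\epsilon^{1/2}h^{-1}\|Pu\|_2\big)\lesssim h^{-\sigma}\epsilon^{\alpha},
$$

where

$$
\alpha=\frac14+\frac{3\sigma}2-n\gamma=\max\Big\{\frac{1-(n+3)\gamma}4,\ \frac{n\gamma-1}2\Big\}.
$$

It remains to sum over the slabs in $\ell^q$.

- If $\gamma<\frac1{n+3}$, then $\alpha>0$, and the sum is $O(h^{-\sigma})$.
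- If $\gamma=\frac1{n+3}$, then $\alpha=0$, and the sum is $O(h^{-\sigma}\log^{1/q}(1/h))$.
- If $\frac1{n+3}<\gamma<\frac1n$, then $\alpha<0$, and the sum is $O(h^{-\sigma+2\alpha/3})=O(h^{1/6-2n\gamma/3})$.
- If $\gamma=\frac1n$, the required bound is $O(h^{-1/2})$. For $n\ge3$ this is Theorem 1(a). For $n=2$ we have $q=\infty$, $\alpha=0$ and $\sigma=\frac12$, and we take the supremum over the slabs. ∎
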